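\documentclass[a4paper,10pt]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\BMO}{\operatorname{BMO}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Pa}{\mathscr{P}}

\swapnumbers
\numberwithin{equation}{section}
\makeatletter
\let\c@equation\c@subsection
\makeatother
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
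\newtheorem{remark}[subsection]{Remark}

\title[Optimal systems of dyadic cubes]{Optimal adjacent and random systems of dyadic cubes in a doubling metric space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a doubling metric space of Nagata dimension $n$. We show that the least number of adjacent dyadic systems in $X$ is exactly $n+1$. We also construct random dyadic cubes for which a given point is within $\tau$ times the side-length of a boundary with probability $O(\tau)$; earlier constructions gave $O(\tau^\eta)$ with $\eta<1$. The two problems interact: $n+1$ random adjacent systems can have any exponent $\eta<1$, and $n+2$ can have $\eta=1$, but for every $n\geq1$ there is a space in which $n+1$ cannot. As an application, we determine all boundary exponents that occur in a given quasi-metric space.
\end{abstract}

\maketitle

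\section{Introduction}

Many uses of dyadic cubes in $\R^n$ rest on two facts about families of dyadic systems. The first is that there are $n+1$ \emph{adjacent} systems, meaning that every ball lies in a cube of comparable size from one of them, and that $n$ systems are not enough; see T.~Mei \cite{Mei} and J.~M.~Conde \cite{Conde}. The second concerns the \emph{random} systems of F.~Nazarov, S.~Treil and A.~Volberg \cite{NTV}. For a fixed point $x$, they satisfy
\[
 \prob\big(B(x,\tau2^{-k})\text{ is not contained in a cube of side-length }2^{-k}\big)\leq C\tau^\eta
\]
with the best possible \emph{boundary exponent} $\eta=1$.

Dyadic cubes in metric spaces go back to G.~David \cite{David} and M.~Christ \cite{Christ}, and their randomization to T.~Hyt\"onen and H.~Martikainen \cite{HM}. Hyt\"onen and A.~Kairema \cite[Theorems 4.1, 5.6 and 6.1]{HK} extended both facts, and their combination, to every doubling space: there is a random family of $K$ adjacent systems, each with a boundary exponent $\eta>0$. Their $K$ is large and their $\eta$ is small. Hyt\"onen and O.~Tapiola \cite{HT} then reached every $\eta<1$ in a metric space, leaving the endpoint open; see \cite{Divol} for a recent application. Their adjacent family has about $1/\delta$ members, where the scaling parameter $\delta$ is less than $1/(168A_1^8)$ and $A_1$ is the doubling constant.

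In this paper we find the optimal values of $K$ and $\eta$, separately and together. Let $n$ be the Nagata dimension of the doubling metric space $X$. By a theorem of E.~Le Donne and T.~Rajala \cite{LDR}, it is at most the Assouad dimension, so that $n\leq\log_2A_1$. We prove the following.
\begin{enumerate}
\item The least number of adjacent systems in $X$ is $n+1$. These systems can be taken random, with any exponent $\eta<1$ (Theorem~\ref{thm:adjacent}).
\item The endpoint $\eta=1$ is attained in every doubling metric space, and even by a random family of $n+2$ adjacent systems (Theorem~\ref{thm:endpoint}).
\item For every $n\geq1$, there is a space in which the number $n+2$ in (2) cannot be lowered (Theorem~\ref{thm:sharp}).
\end{enumerate}

The first result is the simplest. We run Christ's construction with the sets of a Nagata cover in place of the centre points, and use the random radii of \cite{HT}. The closest earlier result is the embedding into a product of $n+1$ trees by U.~Lang and T.~Schlichenmaier \cite[Theorem 1.3]{LS}, which also rests on $n+1$ hierarchies built from Nagata covers.

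In the second result, the difficulty is that each cube must contain a ball of comparable size. Without this requirement, one can simply intersect independent random partitions, as in the work of Y.~Bartal \cite{Bartal}; see also \cite{Talwar,AM}. With it, the method of \cite{HT} loses a constant factor at every scale, and no method with fixed centres can reach $\eta=1$ (Remark~\ref{rem:centres}). Our main tool is an operation on Lipschitz functions that creates balls inside all their sublevel sets at a given scale and does not increase the local Lipschitz constant. It can therefore be repeated at all scales. We cut the space along random level sets of the resulting functions, keeping each new cut away from the older ones.

The example in the third result starts from the graphs of T.~Laakso \cite{Laakso}. It uses iterated edge substitution and monotone cuts, in the manner of J.~R.~Lee and P.~Raghavendra \cite{LR}.

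One feature of the earlier random systems is given up at the endpoint: our generations are not chosen independently. The wavelet construction of P.~Auscher and Hyt\"onen \cite{AH} needs this independence, and we do not settle the question, raised in \cite{HT}, whether their wavelets can be made Lipschitz-continuous.

\section{Dyadic systems and a reduction to finite spaces}

\subsection{Set-up}
Let $(X,d)$ be a non-empty metric space in which every ball $B(x,r):=\{y:d(x,y)<r\}$ can be covered by $A_1$ balls of radius $r/2$. An $r$-separated subset of a ball of radius $Mr$ then has boundedly many points, the bound depending on $M$ and $A_1$. This is all we use, and it passes to subspaces. We write $N_r(S):=\{y:d(y,S)<r\}$. A partition \emph{cuts} a set if the set meets at least two of its classes.

An \emph{$s$-chain} is a finite sequence whose consecutive points are at distance less than $s$. The \emph{Nagata dimension} of $X$ is the least $n$ for which there is a constant $b\geq1$ with the following property: for every $s>0$, the points of $X$ can be given $n+1$ colours so that all monochromatic $s$-chains have diameter at most $bs$. This agrees with the usual definition, and $n<\infty$; see \cite[Proposition 2.5 and Lemma 2.3]{LS}. We call the $s$-chain components of the colour classes the \emph{sites} at scale $s$. They partition $X$ and have diameter at most $bs$, and distinct sites of the same colour are at distance at least $s$. The sites of a subspace are obtained by intersection.

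\begin{definition}
A \emph{dyadic system} is a sequence $\D=(\D_k)_{k\in\Z}$ of Borel partitions of $X$, each refining the previous one, such that every \emph{cube} $Q\in\D_k$ has a centre $z_Q$ with
\[
 B(z_Q,c_1\delta^k)\subseteq Q\subseteq B(z_Q,C_1\delta^k).
\]
Here $\delta\in(0,1)$ and $c_1,C_1>0$ are constants. A finite family of systems $\D^t$ is \emph{adjacent} if, for all $x$ and $k$, at least one of the partitions $\D^t_k$ does not cut $B(x,c_1\delta^k)$.

For \emph{random} systems, we require that the constants be non-random and that the events ``$\D_k$ cuts $\{x,y\}$'' be measurable. A random family is adjacent if every realization is. It has \emph{boundary exponent} $\eta$ if each of its systems satisfies
\begin{equation}\label{eq:exponent}
 \prob\big(\D_k\text{ cuts }B(x,\tau\delta^k)\big)\leq C_2\tau^\eta\qquad\text{for all }x\in X,\ k\in\Z,\ \tau>0,
\end{equation}
where $\prob$ is outer probability if necessary.
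\end{definition}

\begin{remark}
These are the notions of \cite{HK}. Every point of a cube is a limit of inner balls of its descendants, so the interior and the closure of a cube are each other's interior and closure. The outer balls become nested when $C_1$ is replaced by $C_1/(1-\delta)$. If $x$ is in the boundary zone $\partial_\eps Q$ of \cite{HK}, then $B(x,2\eps)$ is cut.

Adjacency clearly implies that every $B(x,r)$ lies in a cube $Q$ with $\diam Q\leq Cr$. The converse holds with a smaller constant, because a cube of diameter less than $c_1\delta^k$ is contained in a cube of generation $k$. Indeed, if it belongs to an earlier generation, then it coincides with each of its descendants of generation $k$.

Finally, the value of $\delta$ is immaterial. By repeating or omitting generations, one can pass to any other value, such as $\delta=\frac12$, at the expense of the constants.
\end{remark}

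\begin{proposition}[Reduction to finite spaces]\label{prop:finite}
Suppose that every finite subspace $F\subseteq X$ has a random adjacent family of $K$ systems with boundary exponent $\eta$, and with constants independent of $F$. Then $X$ has such a family.
\end{proposition}

\begin{proof}
Let $D=\{x_1,x_2,\ldots\}$ be dense in $X$, and $F_m:=\{x_1,\ldots,x_m\}$. The family on $F_m$ defines a random point of the compact metrizable space
\[
 \Omega:=\{0,1\}^{\{1,\ldots,K\}\times\Z\times D\times D},
\]
whose coordinate $(t,k,x,y)$ is $1$ exactly when $x,y\in F_m$ lie in the same cube of $\D^t_k$. Let $\prob$ be a weak limit point of the laws of these points. Along a subsequence, the probability of every event depending on finitely many coordinates converges. Hence the coordinates almost surely define nested partitions $\mathscr E^t_k$ of $D$ into sets of diameter at most $2C_1\delta^k$. These satisfy \eqref{eq:exponent} in $D$, since the event in question is the increasing union over $l$ of the events that $F_l\cap B(x,\tau\delta^k)$ is cut.

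Fix $x\in D$, $t$ and $k$, and a finite $Z\subseteq D$ such that the balls $B(z,c_1\delta^k/2)$, $z\in Z$, cover $B(x,C_1\delta^k)$. For each $l$, the class of $x$ almost surely contains $F_l\cap B(z,c_1\delta^k/2)$ for some $z\in Z$, because this holds on $F_m$ for all large $m$. As $Z$ is finite, one $z$ serves for all $l$. So each class contains a ball of $D$ of radius $c_1\delta^k/2$. In the same way, some $\mathscr E^t_k$ does not cut $D\cap B(x,c_1\delta^k)$. We discard the exceptional null set.

We pass from $D$ to $X$ as in \cite[Lemma 2.18]{HK}. By doubling, the classes of $\mathscr E^t_k$ form a locally finite family. Thus their closures cover $X$, and the closure of a class is the union of the closures of its children. Order the classes by their first elements. Assign $x\in X$ to the first class of generation $0$ whose closure contains $x$, then to the first child of this class whose closure contains $x$, and so on; assign it also to all their ancestors. This gives nested Borel partitions $\D^t_k$ of $X$, and each cube lies in the closure of its class. If $B$ is an open ball and $B\cap D$ lies in one class, then $B$ meets the closure of no other class, so it lies in one cube. All required properties follow, with modified constants.
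\end{proof}

\section{Adjacent dyadic systems}

Our first theorem identifies the number of systems.

\begin{theorem}\label{thm:adjacent}
Let $X$ be a doubling metric space of Nagata dimension $n$. Every adjacent family of dyadic systems in $X$ has at least $n+1$ members. Conversely, for every $\eta\in(0,1)$, there is a random adjacent family of $n+1$ systems with boundary exponent $\eta$.
\end{theorem}

\subsection{Cubes as fibres}\label{ss:fibres}
Let $F\subseteq X$ be finite and $\delta\leq\frac12$, and let $\pi_k:F\to F$, $k\in\Z$, be maps with $d(x,\pi_kx)\leq C\delta^k$. Then $\pi_k$ is the identity for large $k$, and
\[
 \Pi_k:=\pi_k\circ\pi_{k+1}\circ\cdots\qquad\text{satisfies}\qquad d(x,\Pi_kx)\leq2C\delta^k.
\]
The non-empty fibres of the maps $\Pi_k$ form nested partitions into sets of diameter at most $4C\delta^k$. All our cubes arise in this way.

\begin{lemma}[Random radii; cf.~\cite{HT}]\label{lem:radii}
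Let $\mathscr S$ be a family of non-empty subsets of $F$, with diameters at most $br$ and mutual distances at least $r$. There is a random map $\pi:F\to F$ such that, with $C=C(A_1,b)$:
\begin{enumerate}
\item $d(x,\pi x)\leq Cr$ for all $x$;
\item $\pi$ is constant on $N_{r/4}(S)$ for $S\in\mathscr S$, and $\pi=z$ on $B(z,r/4)$ for $z\in\pi(F)$;
\item $\prob\big(\pi\text{ is not constant on }B(x,s)\big)\leq Cs/r$ for all $x$ and $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Add singletons to $\mathscr S$, preserving the separation, until every point is at distance less than $r$ from a member. Enumerate the members as $S_\alpha$, pick $z_\alpha\in S_\alpha$, and let $u$ be uniformly distributed on $[\frac14,\frac12]$. There is at most one $\alpha$ with $d(x,S_\alpha)<ur$; if it exists, put $\pi x:=z_\alpha$. Otherwise put $\pi x:=z_\alpha$ for the least $\alpha$ with $d(x,S_\alpha)<4ur$. Then (1) and (2) hold. If $s\leq r$ and $\pi$ is not constant on $B(x,s)$, then $ur$ or $4ur$ is within $s$ of $d(x,S_\alpha)$ for one of the boundedly many $\alpha$ with $d(x,S_\alpha)<3r$. This gives (3).
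\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adjacent}]
Suppose that $K$ systems are adjacent. Given $s$, choose $k$ with $c_1\delta^{k+1}<s\leq c_1\delta^k$, and give $x$ a colour $t$ such that $\D^t_k$ does not cut $B(x,c_1\delta^k)$. A monochromatic $s$-chain stays in one cube, so its diameter is at most $2C_1s/(c_1\delta)$. Hence $n\leq K-1$.

For the converse, we may work in a finite $F\subseteq X$. Fix a colour $t$. Let $\pi_k$ be independent maps given by Lemma~\ref{lem:radii} for $r=\delta^k$ and the sites of colour $t$ at this scale, and define $\D^t$ by \ref{ss:fibres}. If $2C\delta\leq\frac18$, then $\Pi_{k+1}$ moves points by at most $\delta^k/8$. By (2), the fibre of $\Pi_k$ over $z$ contains $B(z,\delta^k/8)$, and $B(x,\delta^k/8)$ is not cut when $x$ has colour $t$. Thus the $n+1$ families $\D^t$ are adjacent dyadic systems.

Let $\delta^{m+1}<\tau\leq\delta^m$ with $m\geq0$. If $\D^t_k$ cuts $B(x,\tau\delta^k)$, then $\pi_l$ is non-constant on $B(x,(1+2C)\delta^{l+1})$ for each $l$ with $k\leq l<k+m$. By (3) and independence, the probability of this is at most $(C'\delta)^m$, where $C'$ does not depend on $\delta$. For small $\delta$, this is at most $\delta^{\eta m}\leq\delta^{-1}\tau^\eta$.
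\end{proof}

\section{Lipschitz functions with plump level sets}

A subset $E$ of a metric space $F$ is \emph{$\kappa$-plump in $F$ up to scale $R$}, where $0<\kappa\leq1$, if $E\cap B(x,r)$ contains a ball of $F$ of radius $\kappa r$ whenever $x\in E$ and $0<r\leq R$. For the relation of this condition to dyadic cubes, see \cite{HKcube}. If $E'$ is $\kappa'$-plump in $E$ and $E$ is $\kappa$-plump in $F$, then $E'$ is $\kappa\kappa'$-plump in $F$, all up to the same scale.

The next lemma is the key to the endpoint. Its basic case, with no sets $U$ and with $\Delta\equiv R$, says that a Lipschitz function is uniformly close to a Lipschitz function whose sublevel and superlevel sets are all plump. The sets $U$ are needed for adjacency.

\begin{lemma}\label{lem:plump}
For every $\beta\geq1$, there are $C<\infty$ and $0<\lambda\leq(200(\beta+2))^{-1}$ with the following property. Let $F$ be a finite metric space, $R>0$ and $r_i:=\lambda^iR$. Let $g:F\to\R$ and $\Delta:F\to[0,\infty)$ be $1$-Lipschitz. For $i=0,3,6,\ldots$, let $\mathscr U_i$ be a family of subsets of $F$ with diameters at most $\beta r_i$ and mutual distances at least $r_i/2$. For $i>0$, assume that $\Delta\leq\beta r_i$ on these sets. Then there is $f:F\to\R$ such that:
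\begin{enumerate}
\item $|f-g|\leq2(\beta+2)R$;
\item $f$ is constant on every $U\in\bigcup_i\mathscr U_i$;
\item for all $\theta$, the sets $\{f\leq\theta\}$ and $\{f>\theta\}$ are $\frac18\lambda^3$-plump up to scale $R$;
\item $\displaystyle\osc_{B(x,s)}f\leq Cs\Big(1+\frac{R}{\Delta(x)+s}\Big)^{1/4}$ for all $x\in F$ and $s>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replace $\Delta$ by $\min(\Delta,R)$, so that the assumption on $\Delta$ also holds for $i=0$. Put
\[
 \Gamma:=2(8\beta+17)(\beta+3),\quad \lambda:=(1+\Gamma)^{-4},\quad
 L_i(x):=\Big(\frac{2r_{-1}}{\Delta(x)+r_{i-1}}\Big)^{1/4},\quad \eps_i(x):=\frac{r_i}{\Delta(x)+r_i}.
\]
By convexity, $(1+\Gamma\eps_i)^4\leq1+(\lambda^{-1}-1)\eps_i=(L_{i+1}/L_i)^4$. Together with the mean value theorem, this gives
\begin{equation}\label{eq:L}
 (1+\Gamma\eps_i)L_i\leq L_{i+1},\qquad r_i|L_i(x)-L_i(y)|\leq\eps_i(x)L_i(x)d(x,y)\quad\text{if }d(x,y)\leq r_i.
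\end{equation}
Starting from $f_0:=g$, we construct functions $f_i$ such that
\begin{gather}
 |f_i(x)-f_i(y)|\leq L_i(x)d(x,y)\qquad\text{if }d(x,y)\leq r_{i-1},\label{eq:lip}\\
 \min_{B(x,(\beta+2)r_i)}f_i\leq f_{i+1}(x)\leq\max_{B(x,(\beta+2)r_i)}f_i.\label{eq:range}
\end{gather}
Since $L_0\geq1$, \eqref{eq:lip} holds for $i=0$. In the step from $i$ to $i+1$, we write $r,L,\eps$ for $r_i,L_i,\eps_i$. By \eqref{eq:L}, it suffices to verify \eqref{eq:range} and
\begin{equation}\label{eq:step}
 |f_{i+1}(x)-f_{i+1}(y)|\leq(1+\Gamma\eps(x))L(x)d(x,y)\qquad\text{if }d(x,y)\leq r.
\end{equation}

\emph{Flattening, for $i\equiv0\pmod3$.} For each non-empty $U\in\mathscr U_i$, pick $x_U\in U$, and let $\chi_U(x):=\min\{1,(2-8d(x,U)/r)_+\}$. These functions vanish outside the disjoint sets $N_{r/4}(U)$. Define
\[
 f_{i+1}:=f_i+\sum_U\chi_U\cdot\big(f_i(x_U)-f_i\big).
\]
Then \eqref{eq:range} holds, and $f_{i+1}$ is constant on each $N_{r/8}(U)$. If $d(x,y)\leq r$, at most two terms of the sum are non-zero at $x$ or $y$. If there is such a term, then $d(x,x_U)$ and $\Delta(x)$ are at most $(\beta+2)r$, so $\eps(x)\geq1/(\beta+3)$. The values of this term at $x$ and $y$ differ by at most
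\[
 |\chi_U(x)-\chi_U(y)|\,|f_i(x_U)-f_i(x)|+|f_i(x)-f_i(y)|\leq(8\beta+17)L(x)d(x,y).
\]
This proves \eqref{eq:step}.

\emph{Lowering, for $i\equiv1\pmod3$.} Let $m(p):=\min_{B(p,2r)}f_i$, and define
\[
 f_{i+1}(x):=\max\Big\{f_i(x)-rL(x),\ \max_{p\in B(x,r)}\big(m(p)-L(x)d(x,p)\big)\Big\}.
\]
Then $m\leq f_{i+1}\leq f_i$, which gives \eqref{eq:range}. We claim that, for $d(x,y)\leq r$,
\begin{equation}\label{eq:lower}
 f_{i+1}(x)-f_{i+1}(y)\leq L(x)d(x,y)+r|L(x)-L(y)|.
\end{equation}
If $f_{i+1}(x)=f_i(x)-rL(x)$, this follows from \eqref{eq:lip}. Otherwise $f_{i+1}(x)=m(p)-L(x)d(x,p)$ for some $p\in B(x,r)$. Put $s:=\min\{d(y,p),r\}$. We have $f_{i+1}(y)\geq m(p)-L(y)s$: this is the definition if $d(y,p)<r$, and it follows from $f_i(y)\geq m(p)$ if $r\leq d(y,p)<2r$. As $s\leq d(x,p)+d(x,y)$ and $s\leq r$, we obtain \eqref{eq:lower}. Using it in both directions, together with \eqref{eq:L}, we get \eqref{eq:step}, even with $2$ in place of $\Gamma$.

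Now let $w\in F$, and let $y$ minimize $f_i$ on $B(w,3r)$. On $B(w,r)$ we have $f_{i+1}\geq m\geq f_i(y)$. If $x\in B(y,r)$, then $f_i(x)-rL(x)\leq f_i(y)$ by \eqref{eq:lip}, and $m(p)\leq f_i(y)$ for all $p\in B(x,r)$. Hence
\begin{equation}\label{eq:descent}
 \max_{B(y,r)}f_{i+1}\leq\min_{B(w,r)}f_{i+1}.
\end{equation}

\emph{Raising, for $i\equiv2\pmod3$.} Apply the lowering step to $-f_i$, and change the sign back.

\emph{Conclusion.} Since $F$ is finite, \eqref{eq:range} shows that $f_i$ is eventually equal to a fixed function $f$. Moreover, $f(x)$ lies between the extreme values of $f_i$ on $B(x,2(\beta+2)r_i)$, for every $i$. For $i=0$ this is (1). It also shows that $f(x)$ lies between the extreme values of $f_{i+1}$ on $B(x,r_i/8)$, which gives (2).

For $i\equiv1$, the same fact and \eqref{eq:descent} provide, for each $w$, a ball $B(y,r_i/2)\subseteq B(w,4r_i)$ on which $f\leq f(w)$. For $i\equiv2$, there is such a ball on which $f\geq f(w)$. Given $r\leq R$, both residue classes contain an $i$ with $\lambda^3r\leq4r_i\leq r$, and (3) follows.

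Finally, if $r_{i+1}<s\leq r_i$ with $i\geq0$, then
\[
 \osc_{B(x,s)}f\leq\osc_{B(x,(2\beta+5)r_i)}f_i\leq2(2\beta+5)r_iL_i(x),
\]
which gives (4). For $s>R$, (4) follows from (1).
\end{proof}

\section{Random adjacent dyadic systems with exponent one}

We come to the main result.

\begin{theorem}\label{thm:endpoint}
Every doubling metric space of Nagata dimension $n$ has a random adjacent family of $n+2$ dyadic systems with boundary exponent $1$. Its constants depend only on $A_1$, $n$ and $b$.
\end{theorem}

\subsection{Set-up}
By Proposition~\ref{prop:finite}, we work in a finite $F\subseteq X$. Let $\beta:=3b+4$, let $\lambda$ be given by Lemma~\ref{lem:plump}, and let $\delta$ be a small power of $\lambda^3$. In this section, the constants $C$ and $\kappa$ depend on $A_1$, $n$ and $b$, but \emph{not} on $\delta$ or $F$.

The sites at scale $\delta^j$ are said to be of generation $j$, and their colours are $1,\ldots,n+1$. For such a site, put
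\[
 U(S):=N_{\delta^j/4}(S),\qquad W(S):=N_{(b+2)\delta^j}(S),
\]
and note that $\diam W(S)\leq\beta\delta^j$.

We first construct auxiliary random partitions $\Pa^t_k$ of $F$, for $k\in\Z$ and $t=0,\ldots,n+1$. They are not nested. The steps $(k,t)$ are performed in lexicographic order, to which ``earlier'' refers. Fix $k_0$ with $\delta^{k_0}>\diam F$, and let $\Pa^t_k:=\{F\}$ for $k\leq k_0$. We use two functions:
\begin{align*}
 \Delta^t_k(x)&:=\max\{r\leq\delta^k:\text{no partition earlier than }\Pa^t_k\text{ cuts }B(x,r)\},\\
 g^t_k(x)&:=\max\{r\leq\delta^k:\text{no }\Pa^t_a\text{ with }a<k\text{ cuts }B(x,r)\}.
\end{align*}
Each is the truncated distance from $x$ to the complement of its class in a partition, so both are $1$-Lipschitz.

\subsection{Protected sites}
System $t\geq1$ is responsible for the sites of colour $t$, but it may cut a site if it is the first system to cut nearby. System $0$ then takes over.

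To be precise, a site $S$ of generation $j$ and colour $t$ becomes \emph{lost} at the first step $(a,t)$ with $a<j$ whose partition cuts $U(S)$. At step $(k,t)$, a site $S$ of generation $j>k$ is \emph{protected} if either
\begin{itemize}
\item $t\geq1$, the site has colour $t$, and an earlier partition cuts $W(S)$; or
\item $t=0$, and the site is already lost.
\end{itemize}
We shall obey the \emph{rule} that $\Pa^t_k$ does not cut $U(S)$ for any protected site $S$. The \emph{guardian} of a site of generation $j$ is $0$ if the site gets lost, and its colour otherwise. It is known before the steps of generation $j$ begin.

\begin{lemma}\label{lem:guardian}
As long as the rule has been obeyed, distinct lost sites of generation $j$ are at distance at least $\delta^j$. If a site $S$ of generation $j$ has guardian $t$, then no $\Pa^t_a$ with $a<j$ cuts $U(S)$.
\end{lemma}

\begin{proof}
When a site $S$ becomes lost, it is not protected, so no earlier partition cuts $W(S)$. Two sites $S,S'$ at distance less than $\delta^j$ have different colours, and $U(S')\subseteq W(S)$. They cannot become lost at the same step, and once $S'$ is lost, $S$ can no longer become lost. This proves the first claim.

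The second claim holds by definition if $t\geq1$. If $t=0$, the partitions before the loss do not cut $W(S)\supseteq U(S)$, and those $\Pa^0_a$ that come after it obey the rule.
\end{proof}

\begin{lemma}[One partition]\label{lem:partition}
Given the earlier partitions, we can choose a random partition $\Pa^t_k$, obeying the rule, with the following properties.
\begin{enumerate}
\item It consists of a possibly empty set $H^t_k$, called the \emph{gap}, and of sets of diameter at most $C\delta^k$. The gap satisfies $\{g^t_k\leq\delta^k/25\}\subseteq H^t_k\subseteq\{g^t_k<\delta^k/8\}$.
\item All its classes are $\kappa$-plump in $F$ up to scale $\lambda^3\delta^k$.
\item If $S$ is a site of generation $k$ with guardian $t$, then $N_{\delta^k/8}(S)$ lies in a single class other than the gap.
\item For all $x$ and $s$, conditionally on the earlier partitions,
\[
 \prob\big(\Pa^t_k\text{ cuts }B(x,s)\big)\leq C\min\Big\{\Big(\frac{s}{\delta^k}\Big)^{3/4},\ \frac{s}{\delta^k}\,w^t_k(x)\Big\},\qquad w^t_k:=\Big(\frac{\delta^k}{\Delta^t_k}\Big)^{1/4}.
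\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $k\leq k_0$, everything holds with $H^t_k=\varnothing$, so let $k>k_0$. The sets $U(S)$ of the protected sites of generation $j>k$ have diameters at most $\beta\delta^j$, and mutual distances at least $\delta^j/2$ by Lemma~\ref{lem:guardian}. Since $W(S)$ is cut by an earlier partition, $\Delta^t_k\leq\beta\delta^j$ on them. In every application of Lemma~\ref{lem:plump} below, we take $\Delta=\Delta^t_k$, and we use these sets, intersected with the space in question, as the family $\mathscr U_i$ with $r_i=\delta^j$. Families not mentioned are empty. All thresholds $\theta_m$ are new independent random variables.

First apply Lemma~\ref{lem:plump} in $F$, with $g=g^t_k$ and $R=\lambda^3\delta^k$. The resulting function satisfies $|f-g^t_k|\leq\delta^k/100$. Let $\theta_0$ be uniform on $[\delta^k/20,\delta^k/10]$, and put
\[
 H^t_k:=\{f\leq\theta_0\},\qquad E_0:=\{f>\theta_0\}.
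\]
The inclusions in (1) follow. If $S$ is as in (3), then $g^t_k\geq\delta^k/8$ on $N_{\delta^k/8}(S)$ by Lemma~\ref{lem:guardian}, so this set lies in $E_0$.

Next we split $E_0$. Let $\Lambda:=2(\beta+2)$. By doubling, a maximal $\Lambda\delta^k$-separated subset of $F$ is the union of $M\leq C$ non-empty $10\Lambda\delta^k$-separated sets $Z_1,\ldots,Z_M$. For $m=1,\ldots,M$, apply Lemma~\ref{lem:plump} in the space $E_{m-1}$, with $g=d(\cdot,Z_m)$ and $R=\delta^k$. As $\mathscr U_0$, use the sets $E_{m-1}\cap N_{\delta^k/8}(S)$ with $S$ as in (3). We obtain $f$ with $|f-g|\leq\Lambda\delta^k$. Let $\theta_m$ be uniform on $[2\Lambda\delta^k,3\Lambda\delta^k]$, and put
\[
 E_m:=\{x\in E_{m-1}:f(x)>\theta_m\}.
\]
Each point of $E_{m-1}\setminus E_m$ is within $4\Lambda\delta^k$ of a unique point of $Z_m$. This divides $E_{m-1}\setminus E_m$ into pieces with diameters at most $8\Lambda\delta^k$ and mutual distances at least $2\Lambda\delta^k$. Since $E_m$ contains no point of $N_{\Lambda\delta^k}(Z_m)$, we have $E_M=\varnothing$. Let $\Pa^t_k$ consist of the gap and all these pieces.

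Then (1) holds, and (2) holds with $\kappa=(\lambda^3/8)^{M+1}$ by the transitivity of plumpness. A set of diameter less than $2\Lambda\delta^k$ can only be cut if, at some stage, it lies in the domain of $f$ and the threshold separates two values of $f$ on it. By Lemma~\ref{lem:plump}(2), this proves (3) and the rule. By Lemma~\ref{lem:plump}(4), it also bounds the probability in (4), for $s<\delta^k$, by
\[
 C\frac{s}{\delta^k}\Big(\frac{\delta^k}{\Delta^t_k(x)+s}\Big)^{1/4}.
\]
For $s\geq\delta^k$, (4) is trivial. No question of measurability arises, since each $f$ is chosen on the basis of data with finitely many possible values.
\end{proof}

\subsection{The cubes}\label{ss:cubes}
We now fix $t$ and drop it from the notation. The \emph{$k$-cells} are the classes of the common refinement of the partitions $\Pa_a$, $a\leq k$. Those not contained in $H_k$ are the \emph{$k$-blocks}. Blocks have diameter at most $C\delta^k$.

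Every $k$-cell is $\kappa$-plump up to scale $\lambda^3\delta^k$, with the same $\kappa$ as in Lemma~\ref{lem:partition}. Indeed, let $B$ be a ball of radius $r\leq\lambda^3\delta^k$. If $\Pa_a$ cuts $B$ and $a<a'\leq k$, then $g_{a'}\leq2r\leq\delta^{a'}/25$ on $B$, and so $B\subseteq H_{a'}$. Hence at most one of the partitions $\Pa_a$, $a\leq k$, cuts $B$, and Lemma~\ref{lem:partition}(2) applies.

Assume that $\delta\leq\kappa\lambda^3$. If $x$ lies in the $(k-1)$-cell $V$, then $V\cap B(x,\delta^k/\kappa)$ contains a ball $B(y,\delta^k)$. Thus $g_k(y)=\delta^k$, and $y$ lies in a $k$-block contained in $V$.

Let $\mathscr R_k$ be the partition into fibres of the map of Lemma~\ref{lem:radii}, for $r=\delta^k$ and $\mathscr S=\varnothing$. We take these partitions independent of each other and of all the thresholds. Mark one point in each $k$-block, and let $\pi_k$ map the block to this point. On each non-empty set $H_k\cap V\cap V'$, where $V$ is a $(k-1)$-cell and $V'\in\mathscr R_k$, let $\pi_k$ be constant, equal to the marked point of a nearest $k$-block contained in $V$. Then
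\[
 d(x,\pi_kx)\leq C\delta^k,\qquad \pi_k(V)\subseteq V\quad\text{for every $(k-1)$-cell }V.
\]
Define $\Pi_k$ and $\D_k$ by \ref{ss:fibres}. Since $\Pi_{k+1}$ maps every $k$-cell into itself, the fibre of $\Pi_k$ over a marked point contains the whole block, and hence a ball of radius $\kappa\lambda^3\delta^k$. So $\D$ is a dyadic system.

Every $x$ lies in a site of generation $k$. By Lemmas~\ref{lem:guardian} and \ref{lem:partition}(3), the ball $B(x,\delta^k/8)$ lies in a $k$-block of the guardian of this site. Hence the $n+2$ systems are adjacent.

\begin{lemma}\label{lem:moments}
Fix $x\in F$. For $i\geq k$, let $G_{k,i}$ be the event that $x\in H_l$ for all $l$ with $k\leq l<i$. Then
\[
 \Exp\,w_k(x)^2\leq C,\qquad \prob(G_{k,i})\leq(C\delta^{3/4})^{i-k}.
\]
\end{lemma}

\begin{proof}
Summing Lemma~\ref{lem:partition}(4) over all earlier steps gives $\prob(\Delta_k(x)<s)\leq C(s/\delta^k)^{3/4}$ for $s\leq\delta^k$. The first bound follows by integration.

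Let $i>k$. If $x\in H_l$, then some $\Pa_a$ with $a<l$ cuts $B(x,\delta^l)$. On $G_{k,i}$, we therefore find indices
\[
 i-1=l_0>l_1>\cdots>l_{p-1}\geq k>l_p
\]
such that $\Pa_{l_\nu}$ cuts $B(x,\delta^{l_{\nu-1}})$ for $\nu=1,\ldots,p$. For given indices, successive conditioning bounds the probability of this by $C^p\delta^{3(i-1-l_p)/4}$, where $p\leq i-k$. There are at most $2^{i-k}$ sequences with a given $l_p$, and it remains to sum over $l_p\leq k-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:endpoint}]
Only \eqref{eq:exponent} remains. Let $s=\tau\delta^k$ with $\tau\leq1$, let $B:=B(x,s)$, and choose $m\geq k$ with $\delta^{m+1}<s\leq\delta^m$. Suppose that $\D_k$ cuts $B$. Let $i$ be the least index for which $\Pa_i$ cuts $B$, with $i=\infty$ if there is none.

Consider $l$ with $k\leq l<\min(i,m)$. The ball $B$ lies in one $l$-cell, and so $\Pi_{l+1}(B)$ lies in the same cell. Since $\Pi_k$ is not constant on $B$, the map $\pi_l$ is not constant on $\Pi_{l+1}(B)$. Hence the cell is not a block, that is, $x\in H_l$. Moreover, $\mathscr R_l$ cuts $\Pi_{l+1}(B)\subseteq B(x,C\delta^{l+1})$. The events that $\mathscr R_l$ cuts $B(x,C\delta^{l+1})$ have probability at most $C\delta$, and they are independent of each other and of the partitions $\Pa$.

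We distinguish three cases. By Lemmas~\ref{lem:partition}(4) and \ref{lem:moments}, the case $i\leq k$ has probability at most
\[
 \sum_{i\leq k}C\frac{s}{\delta^i}\,\Exp\,w_i(x)\leq C\tau.
\]
For $k<i\leq m$, the event $G_{k,i}$ is determined before $\Pa_i$ is chosen. By the Cauchy--Schwarz inequality, this value of $i$ contributes at most
\[
 (C\delta)^{i-k}\cdot C\frac{s}{\delta^i}\,\Exp\big[w_i(x)1_{G_{k,i}}\big]\leq C\tau\,(C\delta^{3/8})^{i-k}.
\]
Finally, the case $i>m$ has probability at most $(C\delta)^{m-k}\prob(G_{k,m})\leq(C\delta^{7/4})^{m-k}$.

We now fix $\delta$ so small that $C\delta^{3/8}\leq\frac12$ for the constants in the last two bounds. The middle contributions then sum to at most $C\tau$, and the last one is at most $\delta^{m-k}\leq\tau/\delta$.
\end{proof}

\section{Sharpness of the number of systems}

In $\R^n$, a common random translation of $n+1$ adjacent systems has exponent one. In general, however, the additional system in Theorem~\ref{thm:endpoint} is needed.

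\begin{theorem}\label{thm:sharp}
For every $n\geq1$, there is a doubling metric space $X$ of Nagata dimension $n$ such that, in any random adjacent family of $n+1$ dyadic systems in $X$, no system has boundary exponent $1$.
\end{theorem}

Exponent one will force a cube to be almost monotone along a family of geodesics. Monotonicity, in turn, will force its boundary to contain a large $n$-dimensional grid, which the other $n$ systems cannot cover.

\subsection{A perforated Laakso space}
For $j\geq0$, the \emph{$j$-boxes} are the open cubes $4^j((1,3)^n+4m)$, $m\in\Z^n$. Let $\phi_j(u)$ be the $\ell^\infty$-distance from $u$ to the complement of their union. Put $P:=2n+5$ and $\Theta_j^\pm:=4^j(4P\Z\pm P)$. For each $h\in\R$, at least one sign satisfies $\dist(h,\Theta_j^\pm)\geq P4^j$; we call such a sign \emph{good for $h$}.

Let $Y$ be the set of all $(u,h,a)\in\Z^n\times\Z\times\ell^\infty$ such that, for every $j\geq0$,
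\begin{equation}\label{eq:Y}
 |a_j|=\phi_j(u),\qquad\text{and}\qquad \dist(h,\Theta_j^{\sgn a_j})\geq4^j\quad\text{if }a_j\neq0,
\end{equation}
with the supremum metric. Thus there are two sheets over each $j$-box, and they are removed at different heights $h$. The space $Y$ is $1$-separated.

\begin{lemma}\label{lem:Y}
The space $Y$ is doubling, and its Nagata dimension is at most $n$.
\end{lemma}

\begin{proof}
Consider a ball of radius $2r$ centred at $(u,h,a)$. The coordinates $a_j$ with $4^j<r/2$ vary by less than $r$. If $4^j\geq r/2$ and the $j$th coordinate takes both signs in the ball, then $u$ is within $2r$ of the boundary of a $j$-box. So some coordinate of $u$ is within $2r$ of an odd multiple of $4^j$. These multiples are $r/2$-separated, and distinct for distinct $j$, so there are at most $9n$ such $j$. Fixing the corresponding signs, and confining $(u,h)$ to a cube of side less than $r$, we cover the ball by boundedly many sets of diameter less than $r$.

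For the second claim, fix $j$ and consider the $4^{-j}$-Lipschitz functions
\[
 \xi_c:=\frac{u_c-2\cdot4^j}{4^{j+1}}\quad(c=1,\ldots,n),\qquad \xi_{n+1}:=\frac{h-Pa_j}{4P\,4^j}.
\]
Let $\eps:=1/(9P)$. If all of them were within $\eps$ of $\Z$ at some point, we would have $|a_j|\geq(1-4\eps)4^j$ and $\dist(h,\Theta_j^{\sgn a_j})\leq8P\eps4^j$, contrary to \eqref{eq:Y}. Divide $(0,\eps)$ into $n+1$ open intervals of equal length. At each point of $Y$, one of these intervals contains none of the numbers $\dist(\xi_c,\Z)$. We use the first such interval as the colour of the point.

Along a monochromatic $4^j\eps/(n+1)$-chain, no $\xi_c$ can cross an integer translate of this interval. So each $\xi_c$ varies by at most $1$, and $u$, $h$ and all $|a_i|$ vary by at most $C4^j$. If $a_i$ changes sign along the chain, then $|a_i|\leq4^j$ at some point of it. Hence the chain has diameter at most $C4^j$. This covers all scales $s>1$, and smaller scales are trivial.
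\end{proof}

\subsection{Finite pieces}
A \emph{step} is an ordered pair of points of $Y$ at distance $1$, the second of which has greater height. Given $L\geq1$, put $T:=10nL$. A \emph{path} is a sequence of $2T$ consecutive steps from the \emph{source} $(0,-T,0)$ to the \emph{sink} $(0,T,0)$, whose first and last steps have $u=0$ at both ends. Let $G_L\subseteq Y$ be the union of all paths, and call their steps the \emph{edges} of $G_L$. The source and the sink belong to one edge each. By doubling, the number of edges at any point is at most a constant $D$, independent of $L$.

Call a point \emph{safe} if it satisfies \eqref{eq:Y} with $3\cdot4^j$ in place of $4^j$. Every step between safe points with $u\in\{0,\ldots,L\}^n$ and $|h|\leq nL+2$ is an edge of $G_L$. To see this, continue the step upwards, decreasing $u_1$ by one each time. Keep the sign of $a_j$ while in a $j$-box, and choose a good sign on entering a new one. Each visit to a $j$-box lasts fewer than $2\cdot4^j$ steps, so we remain in $Y$. When $u_1=0$, we have $a=0$, and we can move freely to $u=0$ and then to the sink. The same argument works downwards.

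A set $S\subseteq G_L$ is \emph{monotone} if $q\in S$ implies $p\in S$ for every edge $(p,q)$. For $p=(u,h,a)$, we write $p^+:=(u,h+1,a)$. Let $e_0$ be the edge $(0,0^+)$, where $0:=(0,0,0)$.

\begin{lemma}\label{lem:monotone}
Let $S$ be monotone, with $0\in S$ and $0^+\notin S$. Then there are points $p_u=(u,h_u,a^u)\in S$, $u\in\{0,\ldots,L\}^n$, such that $p_u^+\in G_L\setminus S$, and $d(p_u,p_v)=1$ whenever $|u-v|_1=1$.
\end{lemma}

\begin{proof}
We construct the points in the order of increasing $|u|_1$, starting with $p_0:=0$, in such a way that $p_u$ and $p_u^+$ are safe. For those already constructed, $|h_v-h_{v'}|\leq|v-v'|_1$, as one sees by passing through the coordinatewise minimum of $v$ and $v'$.

The sign of $a^u_j$ will be constant on each $j$-box. To choose it, let $w$ be obtained from the least lattice point of the box by decreasing the first coordinate by one, and take a sign that is good for $h_w$. This defines $a^u$ as soon as we reach $u$.

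Let $v$ be a neighbour of $u$ with $|v|_1<|u|_1$. For every $j$-box containing $u$, we have $|h_v-h_w|\leq|v-w|_1\leq2n4^j$. By the choice of $P$, the points $(u,h,a^u)$ with $|h-h_v|\leq2$ are safe. The edges
\[
 \big((u,h_v-1,a^u),\,p_v\big)\qquad\text{and}\qquad\big(p_v^+,\,(u,h_v+2,a^u)\big)
\]
show that $(u,h_v-1,a^u)\in S$ and $(u,h_v+2,a^u)\notin S$. Hence there is $h_u$ with $|h_u-h_v|\leq1$ such that $p_u\in S$ and $p_u^+\notin S$.

If $v'$ is another such neighbour, then $|h_v-h_{v'}|\leq2$. The two safe vertical segments over $u$ therefore overlap. Since $S$ is monotone along their union, both give the same $h_u$.
\end{proof}

\subsection{The space $X$}
Let $(L_m)_{m\geq0}$ be a sequence of large integers that takes every sufficiently large value infinitely often, and put $T_m:=10nL_m$. Let $X_0$ consist of two points at distance $\ell_0:=1$, joined by an edge. To obtain $X_{m+1}$, attach to each edge of $X_m$ a \emph{copy} of $G_{L_m}$, scaled by $\ell_{m+1}:=\ell_m/(2T_m)$, identifying the source and the sink with the ends of the edge. The edges of $X_{m+1}$ are those of the copies. Its metric is the largest one that extends the metrics of $X_m$ and of the copies. Let $X:=\bigcup_mX_m$.

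The set $X_m$ is $\ell_m$-separated, each of its points belongs to at most $D$ edges, and each point of $X$ is within $\ell_m$ of it. Let $\operatorname{pr}_m:X\to X_m$ be a nearest point map. If $x,y\in X_{m+1}$ lie in no common copy and $d(x,y)<\ell_m$, then $d(x,y)=d(x,p)+d(p,y)$, where $p\in X_m$ is a common end of copies containing $x$ and $y$. In particular, a subset of $X_{m+1}$ of diameter less than $\ell_m$ is covered by $2D$ copies.

\begin{lemma}\label{lem:X}
The space $X$ is doubling, and its Nagata dimension is at most $n$.
\end{lemma}

\begin{proof}
As $X$ is bounded, only small scales matter. Let $\ell_{m+1}\leq r<\ell_m$ with $m\geq1$, and let $E\subseteq X$ be $3r$-separated with diameter at most $12r$. Its image under $\operatorname{pr}_{m+1}$ is $r$-separated, with diameter at most $14r$. The ends of the copies meeting this image form a subset of $X_m$ of diameter at most $16\ell_m<\ell_{m-1}$. This subset is covered by $2D$ copies from the previous stage, so it has boundedly many points by Lemma~\ref{lem:Y}. Hence the image meets boundedly many copies, and by Lemma~\ref{lem:Y} again, $E$ has boundedly many points. Thus $X$ is doubling.

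Let $b$ be the constant of the colourings of $Y$, and $\Lambda:=3b+13$. We may assume that $2T_m\geq\Lambda$ for all $m$. After increasing a small scale $s$ by a factor of at most $\Lambda$, we have $\ell_{m+1}\leq s\leq\ell_m/\Lambda$ for some $m$. Colour each copy in $X_{m+1}$ at scale $3s$, and then give the first colour to all points of the balls $B(p,3s)$, $p\in X_m$.

Outside these balls, each stretch of a monochromatic $3s$-chain stays in one copy and has diameter at most $3bs$. Since $\ell_m>(3b+12)s$, the chain visits at most one of the balls. So its diameter is at most $Cs$. Pulling the colouring back by $\operatorname{pr}_{m+1}$, which maps $s$-chains to $3s$-chains, completes the proof.
\end{proof}

We need D.~Gale's $n$-dimensional Hex theorem \cite{Gale}: if $\{0,\ldots,L\}^n$ is coloured with $n$ colours, then two opposite faces are joined by a monochromatic sequence whose consecutive points are at $\ell^\infty$-distance $1$.

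\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Suppose that $\D^0,\ldots,\D^n$ is a random adjacent family in $X$, and that $\D^0$ has exponent $1$. Fix $k_0$ with $2C_1\delta^{k_0}<1$, and let
\[
 \gamma_m:=\ell_m^{-1}\max\big\{\prob(\D^0_{k_0}\text{ cuts }e):e\text{ is an edge of }X_m\big\}.
\]
Then $\gamma_0=1$, and the sequence $(\gamma_m)$ is bounded by \eqref{eq:exponent}.

Let $e$ attain the maximum in $\gamma_m$, and identify the copy attached to it with $G_{L_m}$. Let $N$ be the number of paths in $G_{L_m}$, and $\nu(e')$ the number of those that contain the edge $e'$. Consider a realization in which $e$ is cut, and let $S$ consist of the points of the copy that lie in the same cube of $\D^0_{k_0}$ as the source. Let $\partial S$ be the set of edges with exactly one end in $S$; all of them are cut. Every path contains an edge of $\partial S$, and if $S$ is not monotone, some path contains three. Thus
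\begin{equation}\label{eq:count}
 \sum_{e'\in\partial S}\nu(e')\geq N,\qquad\text{and}\qquad\sum_{e'\in\partial S}\nu(e')\geq N+2\quad\text{if $S$ is not monotone}.
\end{equation}
Since $\sum_{e'}\nu(e')=2T_mN$, taking expectations gives $\gamma_{m+1}\geq\gamma_m$.

Fix a value $L>4nC_1/(c_1\delta)$ of the sequence $(L_m)$, and consider a large $m$ with $L_m=L$. We claim that $e_0\notin\partial S$ if $S$ is monotone. Otherwise, take the points $p_u$ of Lemma~\ref{lem:monotone}, and choose $k$ with $c_1\delta^{k+1}<2n\ell_{m+1}\leq c_1\delta^k$. Since $m$ is large, $k\geq k_0$. So $\D^0_k$ cuts $B(p_u,c_1\delta^k)$, which contains $p_u$ and $p_u^+$. Give $u$ a colour $t\in\{1,\ldots,n\}$ such that $\D^t_k$ does not cut this ball. Along the sequence provided by the Hex theorem, consecutive points $p_u$ are within $n\ell_{m+1}$ of each other, so all of them lie in one cube of $\D^t_k$. Therefore
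\[
 L\ell_{m+1}\leq2C_1\delta^k\leq\frac{4nC_1}{c_1\delta}\,\ell_{m+1},
\]
a contradiction which proves the claim.

By the claim and \eqref{eq:count}, the sum over $\partial S$ is still at least $N$ when the weight $\nu(e_0)\geq1$ is reduced by one. Taking expectations now gives
\[
 N\gamma_m\ell_m\leq(2T_mN-1)\gamma_{m+1}\ell_{m+1},\qquad\text{that is,}\qquad\gamma_{m+1}\geq\frac{2T_mN}{2T_mN-1}\,\gamma_m.
\]
The last factor depends only on $L$, and it occurs for infinitely many $m$. Hence $\gamma_m\to\infty$, which is impossible.

Finally, the Nagata dimension of $X$ is not less than $n$, since otherwise Theorem~\ref{thm:endpoint} would provide a family of the kind just excluded.
\end{proof}

\section{Applications}

\subsection{Quasi-metric spaces}
Let $\rho$ be a quasi-metric on $X$ with the geometric doubling property, as in \cite{HK}. Dyadic systems and the Nagata dimension $n$ are defined as before. By the theorem of R.~Mac\'ias and C.~Segovia \cite{MS}, some power $\rho^\alpha$ is comparable to a metric. Passing to this metric does not change $n$, and it preserves adjacent families, with $\delta$ replaced by $\delta^\alpha$. So the least number of adjacent systems is again $n+1$. The possible exponents are described as follows.

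\begin{corollary}\label{cor:quasi}
For $\eta>0$, the following are equivalent:
\begin{enumerate}
\item $\rho^\eta$ is comparable to a metric;
\item $(X,\rho)$ has a random adjacent family of $n+2$ dyadic systems with boundary exponent $\eta$;
\item $(X,\rho)$ has a random dyadic system with boundary exponent $\eta$.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~\ref{thm:endpoint}, applied to the metric in (1), gives (2), and (2) contains (3). Assuming (3), put
\[
 d(x,y):=\sup_{k\in\Z}\delta^{k\eta}\,\prob\big(\D_k\text{ cuts }\{x,y\}\big).
\]
This satisfies the triangle inequality, and $d\leq C\rho^\eta$ by \eqref{eq:exponent}. When $\delta^k$ is a small fixed multiple of $\rho(x,y)$, the probability is $1$. Hence $d\geq c\rho^\eta$.
\end{proof}

In particular, no exponent $\eta>1$ is possible in a metric space that contains a line segment.

\subsection{Maximal operators and BMO}
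Let $\mu$ be a doubling measure on $X$, and let $\D^1,\ldots,\D^{n+1}$ be adjacent. Every cube lies in a ball of comparable measure, and every ball lies in a cube of comparable measure from one of the systems. The arguments of \cite[Section 7]{HK} use nothing else, so they give
\[
 Mf\approx\sum_{t=1}^{n+1}M^{\D^t}f\quad\text{pointwise},\qquad \BMO(\mu)=\bigcap_{t=1}^{n+1}\BMO_{\D^t}(\mu)\quad\text{with equivalent norms}.
\]
Here $M$ is the Hardy--Littlewood maximal operator, and $M^{\D^t}$ and $\BMO_{\D^t}$ are the dyadic counterparts of $M$ and $\BMO$. Thus Mei's theorem \cite{Mei} holds in every space of homogeneous type with the Euclidean number of terms, the dimension being that of Nagata.

\begin{remark}\label{rem:centres}
The cubes of \cite{HT} have non-random centres. Such cubes cannot have exponent one, even on $\R$. Indeed, the complement $E$ of the union of all inner balls of generations $k\geq0$ would be a non-random porous set, and hence of Lebesgue measure zero. In every realization, $E\cap[0,3C_1]$ contains a boundary point of a cube of generation $0$. Covering this set by open intervals of total length $\eps$, we would get $1\leq C_2\eps$ from \eqref{eq:exponent}, for every $\eps>0$.
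\end{remark}

\end{document}
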